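\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cred}{C^{*}_{\mathrm{red}}(\mathbb{F}_{2})}

\begin{document}
\title{A Short Proof of Free Complementation for the Commutator MASA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shlyakhtenko's theorem that the commutator
$w=ABA^{-1}B^{-1}$ of the generators of $\F_2$ has a free complement in
$L(\F_2)$: there is a Haar unitary $v$ with $L(\F_2)=W^*(w)*W^*(v)$.
This is the theorem that identifies the factors of closed hyperbolic
surface groups with free group factors. The combinatorial part of the
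original proof is replaced by an extremal argument, in which a single
perturbation shows that a certain constant $c$ satisfies $1+c^2\le 2c$.
The unitary $v$ is found in the reduced $C^*$-algebra, arbitrarily close
to $A$ in operator norm.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Gamma\subset PSL_2(\mathbb{R})$ be discrete, finitely generated and
non-elementary. As an abstract group, $\Gamma$ is determined by its genus
$g$, the orders $m_1,\dots,m_k\ge2$ of its cone points, and the number $s$
of its cusps and funnels. It has generators $a_i,b_i$ ($1\le i\le g$),
$x_1,\dots,x_k$, $p_1,\dots,p_s$ and relations
\[
x_j^{m_j}=1,\qquad
[a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_k\,p_1\cdots p_s=1,
\]
where $[a,b]=aba^{-1}b^{-1}$, and the number
\[
r=2g-1+s+\sum_{j=1}^k\Big(1-\frac1{m_j}\Big)
\]
is greater than $1$. De la Harpe and Voiculescu \cite{dlHV} asked if
$L(\Gamma)$ is the interpolated free group factor $L(\F_r)$ of
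\cite{Dy94,Ra94}, and settled the case $s>0$.

Closed surfaces were treated by Shlyakhtenko \cite{Sh1}. His main result
\cite[Theorem 3]{Sh1} says that if $\F_2=\langle A,B\rangle$ and $w=[A,B]$,
then there are Haar unitaries $v$, arbitrarily close to $A$ in
$\|\cdot\|_2$, for which
\[
L(\F_2)=W^*(w)*W^*(v).
\]
We reprove this as Theorem \ref{thm:main} below, with $v\in\Cred$ and with
closeness in operator norm. Apart from standard facts about tracial von
Neumann algebras and their ultrapowers, the proof uses only Baire's theorem.
The application to Fuchsian groups then follows as in \cite{Sh1}:

\begin{thm}[{\cite[Theorem 1]{Sh1}}]\label{thm:fuchsian}
If $s>0$, or $g\ge2$, or $g=1$ and $k\ge2$, then $L(\Gamma)\cong L(\F_r)$.
\end{thm}

\begin{proof}
We use Dykema's formula \cite{Dy93}:
\begin{equation}\label{eq:dykema}
L(\F_d*\Z/m_1\Z*\cdots*\Z/m_k\Z)\cong L(\F_{d+\sum_j(1-1/m_j)})
\end{equation}
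whenever $d\ge0$ is an integer and the parameter on the right exceeds $1$.
When $s>0$ we can eliminate $p_s$ from the presentation and apply
\eqref{eq:dykema} with $d=2g+s-1$.

In the other cases we may assume $s=0$. Let
$K=\F_{2g-2}*\Z/m_1\Z*\cdots*\Z/m_k\Z$, with generators
$a_2,b_2,\dots,a_g,b_g,x_1,\dots,x_k$. The element
$z=[a_2,b_2]\cdots[a_g,b_g]\,x_1\cdots x_k$ is cyclically reduced of length
at least $2$ in this free product of cyclic groups, so its order is
infinite. Hence $\Gamma=\F_2*_{w=z^{-1}}K$. Corollary \ref{cor:amalgam}
below gives $L(\Gamma)\cong L(\Z*K)$, and \eqref{eq:dykema} applies with
$d=2g-1$.
\end{proof}

\begin{cor}\label{cor:torsionfree}
$L(\Gamma)\cong L(\F_r)$ whenever $\Gamma$ is torsion-free. For the
fundamental group of a closed orientable surface of genus $g\ge2$, this
factor is $L(\F_{2g-1})$.
\end{cor}

\begin{proof}
If $k=s=0$, the inequality $r>1$ forces $g\ge2$.
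\end{proof}

The cocompact groups with $g=0$, or with $g=k=1$, are not covered by
Theorem \ref{thm:fuchsian}, here or in \cite{Sh1}.

The free complementation question is discussed by Boutonnet and Popa
\cite{BP}, and its measured analogue is due to Conley, Gaboriau, Marks and
Tucker-Drob \cite{CGMT}. Shortly after \cite{Sh1}, OpenAI \cite{OAI}
proved that all the factors $L(\F_r)$ are isomorphic, and Shlyakhtenko
\cite{Sh2} placed both constructions under a common automorphism
approximation property. For the commutator, \cite{Sh2} obtains that
property from the construction in \cite{Sh1}, which is the only earlier
proof we know. We use no result of \cite{OAI} or \cite{Sh2}.

\subsection{What is borrowed and what is new.}

We take two things from \cite{Sh1}, and reprove both. One is the Baire
category argument of Proposition \ref{prop:baire}. The other is the supply
of automorphisms in Lemma \ref{lem:perturbation}, including the choice of
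the function $f$. That $f$ is uniformly close to $1$, which is why operator
norm control costs nothing; such control also appears, for other
inclusions, in \cite{OAI,Sh2}. Lemma \ref{lem:orthogonal} is an easy case
of Popa's asymptotic orthogonality \cite[Lemma 2.1]{Po83}; see \cite{HI}
for much stronger statements.

The new step is the extremal argument of \S\ref{sec:extremal} and
\S\ref{sec:conclusion}. In \cite{Sh1} one follows the image of every group
element through a long composition of automorphisms. This calls for a length
function on a Bass--Serre tree and its radial multipliers, a total variation
estimate, an off-diagonal estimate, a generating function for six kinds of
transitions, and a recursion $q_{j+1}=F_{t_j}(q_j)$. None of these is needed
here: we follow only $B$, through one perturbation, to lowest order. The gain
$(1-c)^2$ that we find corresponds to the derivative
$\partial_tF_t(q)|_{t=0}=(1-q)^2/2$ in \cite{Sh1}.

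The argument and the text of this note were produced by an AI model.

\subsection{Outline of the proof.}

Put $N=W^*(A,w)$. By Proposition \ref{prop:baire}, it is enough to move $B$
close to $N$ by automorphisms that fix $w$ and almost fix $A$. Let $c$ be
the largest value of $\|E_N\theta(B)\|_2^2$ that such automorphisms $\theta$
achieve in the limit. We must show that $c=1$.

We compose a maximizing sequence with an automorphism which, up to a harmless
power of $A$, replaces $B$ by approximately
\[
e^{-t^2}B+it\,BX^*+it\,BX,\qquad
X=\frac1{\sqrt m}\sum_{j=1}^mA^jBA^{-j}.
\]
This automorphism moves $A$ by at most $2t/\sqrt m$, and we let
$m\to\infty$. The damping of the first term costs $2ct^2$. The second term
lies in $N$ and gains $t^2$. The third is quadratic in $B$ and gains at
least $c^2t^2$. Since $c$ cannot be improved, $1+c^2\le2c$, that is, $c=1$.

\section{A criterion for free complementation.}

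Throughout, $M=L(\F_2)$ has trace $\tau$ and inner product
$\langle x,y\rangle=\tau(y^*x)$, and $\|\cdot\|$ is the operator norm. Set
\[
C=BAB^{-1},\qquad w=AC^{-1},\qquad N=W^*(A,w)=W^*(A,C).
\]
The elements $A,C$ freely generate a subgroup of $\F_2$, and so do $A,w$.
Thus $A$ and $w$ are free Haar unitaries. Let $G$ be the group of
automorphisms of $M$ that fix $w$ and map $\Cred$ onto itself. They preserve
$\tau$, $\|\cdot\|$ and $\|\cdot\|_2$.

\begin{prop}[{cf.\ \cite[Proposition 1]{Sh1}}]\label{prop:baire}
Assume that some sequence $\theta_n\in G$ satisfies
\[
\|\theta_n(A)-A\|\to0,\qquad \|E_N\theta_n(B)\|_2\to1.
\]
Then $A$ is a norm limit of Haar unitaries $v\in\Cred$ that are free from
$w$ and satisfy $W^*(w,v)=M$.
\end{prop}

\begin{proof}
For a von Neumann subalgebra $P$ write $d(x,P)=\|x-E_P(x)\|_2$. The elements
$x\in M$ with $d(\theta_n(x),N)\to0$ form a $\|\cdot\|_2$-closed
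$*$-subalgebra of $M$. It contains $A$ and $B$, so it is all of $M$.

Let $\mathcal V$ be the norm closure of $\{\phi(A):\phi\in G\}$ in $\Cred$.
This is a complete metric space. Each $v\in\mathcal V$ is a Haar unitary
free from $w$, since the joint $*$-moments of $(v,w)$ are those of $(A,w)$.
For $x\in M$ and $\epsilon>0$, the set
\[
O(x,\epsilon)=\{v\in\mathcal V: d(x,W^*(w,v))<\epsilon\}
\]
is open, because membership is witnessed by a $*$-polynomial in $w$ and $v$.
It is also dense. Indeed, given $\phi\in G$, put
$v_n=\phi\theta_n^{-1}(A)$. Then
\[
\|v_n-\phi(A)\|=\|A-\theta_n(A)\|\to0,\qquad
d(x,W^*(w,v_n))=d(\theta_n(\phi^{-1}(x)),N)\to0.
\]
By Baire's theorem, $\bigcap_{k\ge1}\big(O(A,1/k)\cap O(B,1/k)\big)$ is
dense in $\mathcal V$. For $v$ in this set, $W^*(w,v)$ contains $A$ and $B$.
\end{proof}

\section{The commutator MASA.}

\subsection{Products of intertwiners.}

Fix a free ultrafilter $\omega$ on $\mathbb N$, and view $M$ inside its
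tracial ultrapower $M^\omega$ as the constant sequences. Call
$x\in M^\omega$ an \emph{intertwiner} if $xA=Cx$. If $x,x'$ are
intertwiners, then $x^*x'$ commutes with $A$, $x'x^*$ commutes with $C$, and
each $xA^j$ is again an intertwiner.

\begin{lem}\label{lem:orthogonal}
If $x\in M^\omega$ commutes with $A$ and $x'\in M^\omega$ commutes with $C$,
then $\tau(xx')=\tau(x)\tau(x')$. Consequently, any four intertwiners
satisfy
\begin{equation}\label{eq:product}
\langle x_1x_2,x_3x_4\rangle=\langle x_1,x_3\rangle\langle x_2,x_4\rangle .
\end{equation}
\end{lem}

\begin{proof}
Let $Y\subset\F_2$ be the set of reduced words with first letter $B^{\pm1}$,
and let $P_S$ denote the projection of $\ell^2(\F_2)$ onto $\ell^2(S)$. The
sets $A^kYA^{-k}$, $k\in\Z$, are disjoint, as the words in the $k$-th set
begin with $A^kB^{\pm1}$. If $x=(x_n)_n$ commutes with $A$, then
$\lim_\omega\|P_{A^kYA^{-k}}x_n\|_2^2$ does not depend on $k$. These numbers
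have sum at most $\|x\|_2^2$, so
\begin{equation}\label{eq:support}
\lim_\omega\|P_Yx_n\|_2=0.
\end{equation}

Subtracting a scalar, we may assume $\tau(x')=0$. Then $(x')^*=BuB^{-1}$,
where $u=(u_n)_n$ commutes with $A$ and has trace zero. By
\eqref{eq:support} for $u$, the $u_n$ are asymptotically supported on words
with first letter $A^{\pm1}$. Conjugation by $B$ sends such words into $Y$.
Therefore \eqref{eq:support} for $x$ gives
$\tau(xx')=\lim_\omega\langle x_n,Bu_nB^{-1}\rangle=0$.

For \eqref{eq:product}, note that the left side equals
$\tau\big((x_3^*x_1)(x_2x_4^*)\big)$, and apply the first assertion.
\end{proof}

\subsection{The perturbation.}

For $m\ge1$ put
\[
B_j=A^jBA^{-j},\qquad X=\frac1{\sqrt m}\sum_{j=1}^mB_j .
\]
Then $X$ and $X^*$ are orthogonal unit vectors in $L^2(M)$.

\begin{lem}\label{lem:perturbation}
For $t>0$ and $m\ge1$ there are $\psi\in G$, $U,\rho\in M$ and scalars
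$\alpha,\beta$ such that
\[
\|\psi(A)-A\|\le\frac{2t}{\sqrt m},\qquad \psi(B)=BUA^m,\qquad
U=\alpha+\beta(X+X^*)+\rho,
\]
and $U-\alpha$ is orthogonal to $W^*(A)$. For fixed $t$, as $m\to\infty$,
\[
|\alpha|\to e^{-t^2},\qquad |\beta|\to te^{-t^2},\qquad
\limsup\|\rho\|_2\le\sqrt2\,t^2 .
\]
\end{lem}

\begin{proof}
Let $f(\zeta)=\exp\big(it(\zeta+\zeta^{-1})/\sqrt m\big)$ for $|\zeta|=1$.
Then $|f|=1$, $|f-1|\le2t/\sqrt m$, and the Fourier series of $f$ converges
absolutely.

The unitaries $Af(B)$ and $B$ are free and Haar. To see this, take a reduced
word in them that involves $Af(B)$. Because $f(B)$ commutes with $B$, what
stands between consecutive letters $A^{\pm1}$ and $A^{\mp1}$ is a nonzero
power of $B$. Expanding the remaining factors $f(B)^{\pm1}$ in Fourier series
thus produces only nontrivial reduced words, and the trace is zero. The pair
$Af(B),B$ generates $\Cred$ and has commutator $w$. So $A\mapsto Af(B)$,
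$B\mapsto B$ defines an element $S\in G$. The group automorphism
$A\mapsto A$, $B\mapsto BA$ also fixes $w$, and defines $R\in G$.

Put $\psi=S\circ R^m$. Then $\psi(A)=Af(B)$ and
$\psi(B)=B(Af(B))^m=BUA^m$, where
\[
U=f(B_1)\cdots f(B_m)=\sum_{k_1,\dots,k_m\in\Z}
\hat f(k_1)\cdots\hat f(k_m)\,B_1^{k_1}\cdots B_m^{k_m}.
\]
The group elements
$B_1^{k_1}\cdots B_m^{k_m}=AB^{k_1}\cdots AB^{k_m}A^{-m}$ are distinct, and
only the one with all $k_j=0$ lies in $\langle A\rangle$. Since
$\hat f(1)=\hat f(-1)$, the terms with $\sum|k_j|\le1$ add up to
$\alpha+\beta(X+X^*)$, where
\[
\alpha=\hat f(0)^m,\qquad \beta=\sqrt m\,\hat f(1)\hat f(0)^{m-1}.
\]
Let $\rho$ be the sum of the other terms. The exponential series gives
$\hat f(0)=1-t^2/m+O(m^{-2})$ and $\hat f(1)=it/\sqrt m+O(m^{-3/2})$, whence
the limits of $|\alpha|$ and $|\beta|$. Finally, $U$ is unitary, so
\[
\|\rho\|_2^2=1-|\alpha|^2-2|\beta|^2\longrightarrow
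1-(1+2t^2)e^{-2t^2}=\int_0^{2t^2}ue^{-u}\,du\le2t^4 .\qedhere
\]
\end{proof}

\subsection{An extremal sequence.}\label{sec:extremal}

Define
\[
c(\delta)=\sup\big\{\|E_N\theta(B)\|_2^2:\ \theta\in G,\
\|\theta(A)-A\|<\delta\big\},\qquad
c=\lim_{\delta\downarrow0}c(\delta)\in[0,1].
\]
The limit exists by monotonicity. Choose $\theta_n\in G$ with
\begin{equation}\label{eq:extremal}
\|\theta_n(A)-A\|\to0,\qquad \|E_N\theta_n(B)\|_2^2\to c .
\end{equation}
Then $\Theta(x)=(\theta_n(x))_n$ is a trace-preserving $*$-homomorphism
$M\to M^\omega$. It fixes $A$ and $w$, hence all of $N$. Let
$E\big((x_n)_n\big)=(E_Nx_n)_n$ be the conditional expectation of $M^\omega$
onto $N^\omega$, and put
\[
\Phi=E\circ\Theta,\qquad b=\Theta(B),\qquad y=\Phi(B)=E(b).
\]
The map $\Phi$ is $N$-bimodular and contracts $\|\cdot\|_2$, and
$\|y\|_2^2=c$. Applying $\Theta$ and $\Phi$ to the relation $BA=CB$ shows
that $b$ and $y$ are intertwiners.

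\begin{lem}\label{lem:gain}
\textup{(i)} If $x\in M$ is orthogonal to $W^*(A)$, then $\Phi(Bx)$ is
orthogonal to $y$.

\textup{(ii)} For every $m$ we have $\|\Phi(B(X+X^*))\|_2^2\ge1+c^2$.
\end{lem}

\begin{proof}
(i) By linearity and continuity we may take
$x\in\F_2\setminus\langle A\rangle$. Since $y^*b$ commutes with $A$,
\[
\langle\Phi(Bx),y\rangle=\tau\big(y^*b\,\Theta(x)\big)
=\tau\big(y^*b\,\Theta(A^kxA^{-k})\big)\qquad(k\in\Z).
\]
The vectors $\Theta(A^kxA^{-k})$ are orthonormal, so this common value is
zero by Bessel's inequality.

(ii) The unit vector $BX^*=m^{-1/2}\sum_jC^jA^{-j}$ belongs to $N$. It is
therefore fixed by $\Theta$ and $\Phi$, and
\[
\langle\Phi(BX),BX^*\rangle=\langle\Theta(BX),\Theta(BX^*)\rangle
=\langle X,X^*\rangle=0 .
\]
So it remains to show that $\|\Phi(BX)\|_2\ge c$. Compare
\[
\Theta(BX)=\frac1{\sqrt m}\sum_{j=1}^m(bA^j)(bA^{-j})
\qquad\text{with}\qquad
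\xi=\frac1{\sqrt m}\sum_{j=1}^m(yA^j)(yA^{-j})\in N^\omega .
\]
All the bracketed factors are intertwiners. As $y=E(b)$, we have
\[
\langle bA^j,yA^k\rangle=\langle yA^j,yA^k\rangle=\tau(y^*yA^{j-k})
\qquad(j,k\in\Z),
\]
and changing the signs of $j$ and $k$ conjugates this number. Hence
\eqref{eq:product} gives
\[
\langle\Theta(BX),\xi\rangle=\langle\xi,\xi\rangle
=\frac1m\sum_{j,k=1}^m\big|\tau(y^*yA^{j-k})\big|^2\ge c^2,
\]
where the inequality keeps only the terms with $j=k$. The left side equals
$\langle\Phi(BX),\xi\rangle$, so Cauchy--Schwarz yields
$\|\Phi(BX)\|_2\ge\|\xi\|_2\ge c$.
\end{proof}

\subsection{Conclusion of the proof.}\label{sec:conclusion}

\begin{thm}\label{thm:main}
For every $\eta>0$ there is a Haar unitary $v\in\Cred$, free from
$w=ABA^{-1}B^{-1}$, such that $\|v-A\|_2\le\|v-A\|<\eta$ and
\[
L(\F_2)=W^*(w)*W^*(v).
\]
\end{thm}

\begin{proof}
By \eqref{eq:extremal} and Proposition \ref{prop:baire}, it suffices to
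prove that $c=1$. Given $t$ and $m$, take $\psi,U,\alpha,\beta,\rho$ from
Lemma \ref{lem:perturbation}. For large $n$ the automorphism
$\theta_n\circ\psi\in G$ moves $A$ by less than $3t/\sqrt m$. Since $A^m$ is
a unitary in $N$, the definition of $c(\delta)$ gives
\[
\|\Phi(BU)\|_2^2=\|\Phi(\psi(B))\|_2^2
=\lim_\omega\|E_N\theta_n(\psi(B))\|_2^2\le c(3t/\sqrt m).
\]
On the other hand, the two parts of Lemma \ref{lem:gain} give, respectively,
\begin{align*}
\|\Phi(BU)\|_2^2&=|\alpha|^2c+\|\Phi(B(U-\alpha))\|_2^2,\\
\|\Phi(B(U-\alpha))\|_2&\ge|\beta|\sqrt{1+c^2}-\|\rho\|_2 .
\end{align*}
Together these say that
\[
|\beta|\sqrt{1+c^2}-\|\rho\|_2\le\big(c(3t/\sqrt m)-|\alpha|^2c\big)^{1/2}.
\]
Letting $m\to\infty$ with $t$ fixed, we obtain
\[
te^{-t^2}\sqrt{1+c^2}-\sqrt2\,t^2\le\big((1-e^{-2t^2})\,c\big)^{1/2}
\le t\sqrt{2c}.
\]
Divide by $t$ and let $t\to0$. The result is $1+c^2\le2c$, so $c=1$.
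\end{proof}

\begin{cor}\label{cor:amalgam}
Let $\mathscr A=W^*(w)$. For any unital trace-preserving embedding of
$\mathscr A$ in a tracial von Neumann algebra $P$,
\[
L(\F_2)*_{\mathscr A}P\cong L(\Z)*P .
\]
In particular, $L(\F_2*_{w=z}K)\cong L(\Z*K)$ for any group $K$ and any
$z\in K$ of infinite order.
\end{cor}

\begin{proof}
The unitary $v$ of Theorem \ref{thm:main} and the algebra $P$ generate the
amalgamated free product, so we need only check that they are free. Consider
an alternating product of nonzero powers of $v$ and trace-zero elements of
$P$, in which $v$ occurs. Split each $p\in P$ as
$E_{\mathscr A}(p)+(p-E_{\mathscr A}(p))$ and expand. In each resulting
term, a maximal block of powers of $v$ and trace-zero elements of
$\mathscr A$ lies in $\ker E_{\mathscr A}$, because $v$ is free from
$\mathscr A$. The term is thus an alternating product of elements of
$L(\F_2)\ominus\mathscr A$ and $P\ominus\mathscr A$, and has trace zero.
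For the last assertion take $P=L(K)$.
\end{proof}

\section{Further consequences.}

Other applications in \cite{Sh1} depend only on the statements just proved.
We recall three, with their short derivations.

\subsection{Products of commutators.}

Let $\F_{2n}=\langle a_1,b_1,\dots,a_n,b_n\rangle$, and choose a free
complement $v$ for $[a_1,b_1]$ in $W^*(a_1,b_1)$. Then
$[a_1,b_1],v,a_2,b_2,\dots,a_n,b_n$ are free Haar unitaries generating
$L(\F_{2n})$. A Nielsen move replaces the first of them by
$w_n=[a_1,b_1]\cdots[a_n,b_n]$. Hence $W^*(w_n)$ has a free complement
isomorphic to $L(\F_{2n-1})$.

\subsection{Non-orientable surfaces.}

The closed non-orientable surface of genus $h\ge3$ has fundamental group
$\F_2*_{w=z^{-1}}\F_{h-2}$, where $z$ is the product of the squares of the
generators of $\F_{h-2}$. Its factor is $L(\F_{h-1})$ by Corollary
\ref{cor:amalgam}. With Corollary \ref{cor:torsionfree}, this gives
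$L(\pi_1(\Sigma))\cong L(\F_{1-\chi(\Sigma)})$ for every closed connected
surface $\Sigma$ with $\chi(\Sigma)<0$.

\subsection{Finite index.}

By Selberg's lemma \cite{Se}, every $\Gamma$ as in the introduction has a
torsion-free subgroup $\Lambda$ of some finite index $d$. Corollary
\ref{cor:torsionfree} gives $L(\Lambda)\cong L(\F_n)$ for some $n\ge2$, and
the basic construction gives finite-index inclusions
\[
L(\F_n)\subset L(\Gamma)\subset M_d(L(\F_n))\cong L(\F_{1+(n-1)/d^2}),
\]
the last isomorphism being the amplification formula of \cite{Dy94,Ra94}.

\begin{thebibliography}{99}

\bibitem{BP} R. Boutonnet, S. Popa, \textit{Maximal amenable MASAs of radial
type in the free group factors}, arXiv:2302.13355.

\bibitem{CGMT} C. Conley, D. Gaboriau, A. Marks, R. Tucker-Drob,
\textit{One-ended spanning subforests and treeability of groups},
arXiv:2104.07431.

\bibitem{Dy93} K. Dykema, \textit{Free products of hyperfinite von Neumann
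algebras and free dimension}, Duke Math. J. 69 (1993), 97--119.

\bibitem{Dy94} K. Dykema, \textit{Interpolated free group factors}, Pacific
J. Math. 163 (1994), 123--135.

\bibitem{dlHV} P. de la Harpe, D. Voiculescu, \textit{A problem on the
II$_1$-factors of Fuchsian groups}, Ast\'erisque 232 (1995), 155--158.

\bibitem{HI} C. Houdayer, A. Ioana, \textit{Asymptotic freeness in tracial
ultraproducts}, arXiv:2309.15029.

\bibitem{OAI} OpenAI, \textit{An isomorphism of the free group factors},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Po83} S. Popa, \textit{Maximal injective subalgebras in factors
associated with free groups}, Adv. Math. 50 (1983), 27--48.

\bibitem{Ra94} F. R\u{a}dulescu, \textit{Random matrices, amalgamated free
products and subfactors of the von Neumann algebra of a free group, of
noninteger index}, Invent. Math. 115 (1994), 347--389.

\bibitem{Se} A. Selberg, \textit{On discontinuous groups in
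higher-dimensional symmetric spaces}, in: Contributions to Function Theory,
Tata Institute, Bombay, 1960, 147--164.

\bibitem{Sh1} D. Shlyakhtenko, \textit{On the II$_1$ factors of Fuchsian
groups}, arXiv:2609.11074.

\bibitem{Sh2} D. Shlyakhtenko, \textit{On the isomorphism of semicircular
algebras}, arXiv:2610.19590.

\end{thebibliography}
\end{document}
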